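# POSITIVITY OF THE UNIVERSAL PAIRING FOR TANGLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluing one tangle to the mirror image of another defines a sesquilinear pairing with values in formal linear combinations of links. We prove that this pairing has no null vectors, both for tangles in the 3-ball and for framed tangles in arbitrary compact oriented 3-manifolds. We also show that the corresponding pairing for surfaces in the 4-ball does have null vectors.

**Contents.** 1. Introduction. 2. Tangles and complexity functions. 3. From tangles to manifolds. 4. From manifolds to tangles. 5. Positivity. 6. Surfaces in the 4-ball. Appendix A. Decompositions of 3-manifolds.

## 1. Introduction

Fix a closed oriented surface $S$ containing a finite set of points $P$. The *universal pairing* for tangles with boundary $(S,P)$ is built as follows:

- a tangle $A$ is a compact oriented 3-manifold with boundary $S$, containing a properly embedded compact 1-manifold with boundary $P$;
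- two tangles $A$ and $B$ give a link $A\bar B$ in a closed 3-manifold, by gluing $A$ to the mirror image of $B$;
- for finite complex linear combinations of isomorphism classes of tangles,
$$\Big\langle \sum_i a_iA_i,\ \sum_j b_jB_j\Big\rangle=\sum_{i,j}a_i\bar b_j\,[A_i\bar B_j].$$

A *null vector* is a nonzero $v$ with $\langle v,v\rangle=0$. The pairing is *positive* if there are none.

Universal pairings were introduced by Freedman, Kitaev, Nayak, Slingerland, Walker and Wang [5]. Every unitary topological field theory sends a null vector to zero. For tangles, a null vector would therefore be a skein relation obeyed by all unitary theories at once. The paper [5] raised the question of positivity for manifolds, and also for manifold–submanifold pairs, of which tangles are the basic example.

For manifolds, positivity holds in dimensions at most 2 and fails in dimension 4 [5]. Kreck and Teichner showed that it fails in all higher dimensions [11]. Calegari, Freedman and Walker proved that it holds in dimension 3 [3]. Our main result answers the question for tangles.

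**Theorem 1.** *The universal pairing is positive for each of the following classes, with the strands either oriented or unoriented:*

*(i) framed tangles in arbitrary compact oriented 3-manifolds;*

*(ii) unframed tangles in the 3-ball, up to isotopy relative to the boundary.*

There is no restriction on the number of strands or closed components, and no irreducibility hypothesis. Applying the theorem to the vector $A-B$ gives the following.

**Corollary 2.** *Let $A$ and $B$ be tangles in the 3-ball with the same endpoints. If the links $A\bar A$, $A\bar B$ and $B\bar B$ are isotopic, then $A$ and $B$ are isotopic relative to the boundary.*

We deduce Theorem 1 from the theorem of [3], by replacing each tangle with a 3-manifold. The replacement has to commute with gluing and with reflection, and it must lose no information. The familiar constructions do not meet these requirements. The exterior of a link is not closed, the double of the exterior forgets the chirality of a local knot, and the double branched cover does not detect mutation. We instead attach one asymmetric hyperbolic manifold to each arc, and two mirror-image copies of it to each circle. This commutes with gluing only when the two tangles join the points of $P$ in the same way, but a count of components reduces the problem to that case.

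One dimension higher the answer is different.

**Theorem 3.** *The universal pairing for smooth oriented surfaces in the 4-ball is not positive. There are connected surfaces $A,B\subset B^4$ with the same boundary, not smoothly isotopic relative to the boundary, such that $A\bar A$, $A\bar B$, $B\bar A$ and $B\bar B$ are all the unknotted surface of the same genus.*

The method of proving positivity by a complexity function, and the use of the number of components as its first term, come from [5, 3]. Recognising an attached hyperbolic piece from the torus decomposition is a standard device in the study of satellite knots. Theorem 3 follows the stabilization strategy used for manifolds in [5, 11], and combines known results on knotted surfaces [2, 8, 9, 10]. We do not treat unframed tangles in general 3-manifolds; see Remark 17.

**1.1. Outline.** In Section 2 we fix conventions and recall the theorem of [3]. In Section 3 we associate 3-manifolds to a framed tangle and prove a gluing formula. In Section 4 we show that these manifolds determine the tangle. We prove Theorem 1 in Section 5 and Theorem 3 in Section 6. Appendix A states the classical decomposition theorems in the form we need.

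## 2. Tangles and complexity functions

In this section we reduce positivity to an inequality. All manifolds are smooth and compact, and may be disconnected. Corners are smoothed without comment. We write $-M$ for $M$ with the opposite orientation.

Until Section 5.2, *tangle* means framed oriented tangle. So each point of $P$ carries a sign and a tangent vector to $S$. The strands carry an orientation and a normal vector field extending these data. An *isomorphism* of tangles is an orientation-preserving diffeomorphism which is the identity on $S$ and preserves the strands, their orientations, and their framings up to homotopy relative to $P$. The mirror image $\bar B$ has the orientations of both the 3-manifold and the strands reversed. A *link* is a tangle with $S=\emptyset$.

**Definition 4.** A *complexity function* for a class of tangles is a function $C$ from isomorphism classes of links to a totally ordered set, such that
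$$C(A\bar B)<\max\{C(A\bar A),\,C(B\bar B)\}\tag{1}$$
whenever $A$ and $B$ are nonisomorphic tangles in the class with the same boundary.

**Lemma 5** ([5])**.** *If a class of tangles has a complexity function, then its universal pairing is positive.*

*Proof.* Let $v=\sum a_iA_i$ be nonzero, with the $A_i$ distinct and all $a_i\neq0$. Choose a link $L$ of largest complexity among the $A_i\bar A_j$. By (1), it occurs only for $i=j$. Its coefficient in $\langle v,v\rangle$ is therefore a nonempty sum of terms $|a_i|^2$. □

When there are no strands, a complexity function is provided by the main result of [3].

**Theorem 6** (Calegari–Freedman–Walker)**.** *There is a function $c$ from oriented diffeomorphism classes of closed oriented 3-manifolds to a totally ordered set with the following property. If $E$ and $E'$ are compact oriented 3-manifolds with the same boundary $\Sigma$, then*
$$c(E\cup_\Sigma -E')\le\max\{c(E\cup_\Sigma -E),\ c(E'\cup_\Sigma -E')\},$$
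*with equality if and only if there is an orientation-preserving diffeomorphism $E\to E'$ which is the identity on $\Sigma$.*

The *matching* of a tangle is the partition of $P$ into the pairs of endpoints of its arcs. Write $n(L)$ for the number of components of a link $L$.

**Lemma 7.** *We have $n(A\bar B)\le\max\{n(A\bar A),n(B\bar B)\}$. If equality holds, then all three numbers are equal, and $A$ and $B$ have the same matching.*

*Proof.* Suppose that $A$ has $a$ circles, $B$ has $b$ circles, and $|P|=2k$. Then $n(A\bar A)=2a+k$ and $n(B\bar B)=2b+k$. Each component of $A\bar B$ meeting $S$ contains at least two points of $P$. Hence $n(A\bar B)\le a+b+k$, with equality exactly when the matchings agree. This bound is the average of the other two numbers. □

## 3. From tangles to manifolds

In this section we construct the manifolds to which we will apply Theorem 6.

**3.1. Blocks.** Write $\mathbb T=S^1\times\mathbb R/2\mathbb Z$, and divide this torus into two annuli
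$$R_{\rm in}=S^1\times[0,1],\qquad R_{\rm out}=S^1\times[1,2].$$
Let $m$ denote the curve $S^1\times\{0\}$. We orient $\mathbb T$ as the boundary of $D^2\times\mathbb R/2\mathbb Z$.

**Definition 8.** A *block* is a connected oriented 3-manifold $Y$, with an orientation-preserving identification $\partial Y=\mathbb T$, such that:

- the interior of $Y$ has a complete hyperbolic metric of finite volume;
- every self-diffeomorphism of $Y$ preserves the orientation and acts trivially on $H_1(\partial Y)$;
- the Dehn filling $Y(m)$ is hyperbolic.

**Lemma 9.** *Given any finite list of 3-manifolds, there is a block $Y$ such that neither $Y$ nor $Y(m)$ is diffeomorphic to a member of the list.*

*Proof.* Consider the pretzel knots $K(p,q,r)$, where $p,q,r$ are distinct odd integers greater than 1. They are noninvertible by Trotter's theorem [14]. They have genus one, with symmetrized Seifert matrix
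$$\pm\begin{pmatrix}p+q&q\\ q&q+r\end{pmatrix}.$$
The signature is $\pm2$, so they are not amphichiral. The determinant $pq+qr+rp$ is unbounded, so their exteriors are of infinitely many types. They are prime alternating knots and are not torus knots, so they are hyperbolic [12].

Every self-diffeomorphism of the exterior of a nontrivial knot extends to $S^3$ [6]. For our knots the extension preserves the orientations of both $S^3$ and the knot. It therefore fixes the oriented meridian and longitude.

Let $Y$ be one of these exteriors which is not on the list. All but finitely many Dehn fillings of $Y$ are hyperbolic [13], and the orders of their first homology groups are unbounded. Choose a hyperbolic filling which is not on the list, and identify $\partial Y$ with $\mathbb T$ so that its slope is $m$. □

**3.2. The construction.** Let $A$ be a tangle. Using the framing and the orientations, identify a tubular neighbourhood of each arc with $D^2\times[0,1]$, and of each circle with $D^2\times\mathbb R/2\mathbb Z$. Let $X_A$ be the exterior. Its boundary consists of:

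- the surface $S^\circ$ obtained from $S$ by removing a disc around each point of $P$;
- a tube $S^1\times[0,1]$ for each arc;
- a torus $\mathbb T$ for each circle.

We call $X_A$, with these parametrizations, the *marked exterior*. It determines $A$ up to isomorphism, since the neighbourhoods can be glued back. Each tube and each torus contains a copy of $R_{\rm in}$, whose core is a meridian.

**Definition 10.** For a block $Y$, the oriented 3-manifold $E_Y(A)$ is obtained from $X_A$ in two steps.

- For every strand, attach a copy of $Y$ to $X_A$ along $R_{\rm in}$, by the identity map.
- For every circle, attach in addition a copy of $-Y$ along its whole boundary. Its annulus $R_{\rm in}$ is glued to the remaining half $S^1\times[-1,0]$ of the torus of $X_A$, by $(z,t)\mapsto(z,-t)$. Its annulus $R_{\rm out}$ is glued by the identity to the annulus $R_{\rm out}$ of the copy of $Y$ on the same circle.

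The boundary of $E_Y(A)$ is the union of $S^\circ$ with one copy of $R_{\rm out}$ for each arc. This closed surface depends only on $(S,P)$ and the matching $\pi$ of $A$, and we denote it by $\Sigma_\pi$. In particular, a link $L$ gives a closed oriented 3-manifold $E_Y(L)$, which is an invariant of $L$.

**Lemma 11.** *If $A$ and $B$ have the same matching $\pi$, then*
$$E_Y(A\bar B)\cong E_Y(A)\cup_{\Sigma_\pi}-E_Y(B).\tag{2}$$

*Proof.* The exterior of $A\bar B$ is $X_A\cup_{S^\circ}-X_B$. We compare the attached pieces on each component.

A component meeting $S$ consists of one arc of $A$ and one reversed arc of $B$. Parametrize it by $t$ on the first arc and by $-t$ on the second. On the right of (2), the first arc carries a copy of $Y$, the second carries a copy of $-Y$, and these are glued along $R_{\rm out}$. This is exactly the prescription of Definition 10 for a circle.

On a circle of $A$ there is nothing to check. On a circle of $B$, passing to $\bar B$ reverses the ambient orientation and replaces $t$ by $-t$. This interchanges the roles of the two attached copies, and so again gives the prescription of Definition 10. □

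## 4. From manifolds to tangles

In this section we prove that the construction loses no information.

**Proposition 12.** *Let $A$ and $B$ be tangles with the same boundary and the same matching $\pi$. Suppose that, for every block $Y$, there is an orientation-preserving diffeomorphism $E_Y(A)\to E_Y(B)$ which is the identity on $\Sigma_\pi$. Then $A$ and $B$ are isomorphic.*

We will choose $Y$ so that its attached copies can be recognised, and then remove them.

**4.1. Removing the blocks.** In each attached copy of $\pm Y$, call the complement of an open collar of the boundary its *core*. The cores are disjoint and lie in the interior of $E_Y(A)$. Let $Z_A$ be the result of deleting their interiors. It is obtained from $X_A$ by attaching copies of $\mathbb T\times[0,1]$, and so *does not depend on $Y$*. Its new boundary tori are parametrized by $\mathbb T$. We call them *positive* or *negative* according as they come from $Y$ or from $-Y$.

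Let $V=S^1\times D^2$ be the solid torus with boundary $\mathbb T$ in which the curve $\{1\}\times\mathbb R/2\mathbb Z$ bounds a disc.

**Lemma 13.** *Filling each positive torus of $Z_A$ with $V$ recovers the marked exterior $X_A$.*

*Proof.* The effect is to attach $V$ in place of each copy of $Y$, and a collar in place of each copy of $-Y$. The solid torus $V$ is a product region between $R_{\rm in}$ and $R_{\rm out}$, pinched along their common boundary. Attaching it along $R_{\rm in}$ therefore does not change the manifold, and identifies $R_{\rm out}$ with $R_{\rm in}$ by $(z,t)\mapsto(z,2-t)$. So the result is $X_A$. The tubes are the annuli $R_{\rm out}\subset\Sigma_\pi$, and the tori are the negative tori. In both cases the original parametrization is recovered by $t\mapsto -t \pmod 2$. □

**4.2. Loose strands.** Call a strand *loose* if its meridian bounds a disc in $X_A$. On such a strand the attached blocks have compressible boundary, so we treat these strands separately.

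Decompose each component of $X_A$ into prime summands. Each boundary component lies in an irreducible summand. By the loop theorem, a loose meridian bounds a disc in that summand. The attachments of Definition 10 are made along the boundary, so they can be performed on the summands one at a time.

The summand containing the torus of a loose circle is irreducible with compressible torus boundary. It is therefore a solid torus in which $m$ bounds a disc. We call it a *loose summand*. All loose summands are isomorphic as marked manifolds.

Let $X_A^\flat$ be obtained from $X_A$ by replacing each loose summand by $S^3$. Let $E^\flat_Y(A)$ be obtained from $X_A^\flat$ as in Definition 10, except that $V$ is attached in place of $Y$ on each loose arc.

**Lemma 14.** *The manifold $E_Y(A)$ is obtained from $E^\flat_Y(A)$, relative to the boundary, by taking a connected sum with $Y(m)$ for each loose arc and with $Y(m)\,\#\,{-Y(m)}$ for each loose circle. Each sum is taken in the component corresponding to that strand.*

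*Proof.* For a loose arc, thicken a disc bounded by the meridian to a 2-handle in $X_A$ with attaching annulus $R_{\rm in}$. The union of this handle with $Y$ is $Y(m)$ minus a ball. Its union with $V$ is a ball with the same boundary sphere. So replacing $V$ by $Y$ is a connected sum with $Y(m)$. This applies to the loose arcs one after another.

A loose summand is the union of two 2-handles, attached to the two halves of its torus. Together with the copies of $Y$ and $-Y$, these give punctured copies of $Y(m)$ and $-Y(m)$ glued along their boundary spheres. □

Now let $X$ be a prime summand of $X_A^\flat$. Write $E(X)$ for the corresponding summand of $E^\flat_Y(A)$, and $Z(X)$ for the result of deleting the interiors of the cores from $E(X)$. Like $Z_A$, the manifold $Z(X)$ does not depend on $Y$, and Lemma 13 recovers $X$ from it.

**Lemma 15.** *Suppose that at least one block is attached to $X$. Then $Z(X)$ and $E(X)$ are irreducible, and the boundary tori of the cores are incompressible in both.*

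*Proof.* Up to adding collars, $Z(X)$ is obtained from the irreducible manifold $X$ by attaching copies of $\mathbb T\times[0,1]$ along meridional annuli. These annuli are incompressible on both sides, since the strands concerned are not loose. Hence $Z(X)$ is irreducible.

It has at least two boundary components, so it is not a solid torus. Its boundary tori are therefore incompressible. Gluing in the cores, which are irreducible with incompressible boundary, gives the claim for $E(X)$. □

**4.3. Proof of Proposition 12.** Make a finite list consisting of:

- the closed prime summands of $X_A$ and $X_B$;
- the JSJ pieces of the manifolds $Z(X)$ of Lemma 15, for both $A$ and $B$.

This list does not depend on a block. Choose $Y$ for it by Lemma 9, and take a diffeomorphism $E_Y(A)\to E_Y(B)$ as in the hypothesis. It matches the connected components. By Theorem 21, it also matches the prime summands of corresponding components, by orientation-preserving diffeomorphisms which are the identity on the boundary.

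By Lemmas 14 and 15, these summands are of three kinds:

(a) the copies of $\pm Y(m)$ from Lemma 14;

(b) summands $X$ to which no block is attached;

(c) manifolds $E(X)$ containing at least one core.

A summand of kind (b) is not diffeomorphic to $Y(m)$, by the choice of $Y$. Nor is a summand of kind (c), since it contains an incompressible torus. So summands of kind (a) are matched with each other.

Consider a matched pair of the other kinds, with its diffeomorphism $h\colon E(X)\to E(X')$. To treat kinds (b) and (c) together, note that in kind (b) we have $E(X)=Z(X)\cong X$. We enlarge the list above, before choosing $Y$, to include the JSJ pieces of those summands of kind (b) which are irreducible. If $E(X)$ is $S^1\times S^2$, then both summands are of kind (b) by Lemma 15, and $X\cong X'$.

Otherwise Lemma 23 applies. Up to collars, the cores in $E(X)$ are exactly its JSJ pieces diffeomorphic to $Y$, and the same holds for $E(X')$. By Theorem 22 and the uniqueness of collars, we can isotope $h$ relative to the boundary so that it carries the cores onto the cores.

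A block has no orientation-reversing self-diffeomorphism. So $h$ takes copies of $Y$ to copies of $Y$, and copies of $-Y$ to copies of $-Y$. By Definition 8 it acts as the identity on the first homology of each boundary torus of a core. After a further isotopy it therefore preserves the parametrizations of these tori.

Thus $h$ restricts to a diffeomorphism $Z(X)\to Z(X')$ which preserves the positive and the negative tori with their parametrizations, and is the identity on the rest of the boundary. By Lemma 13, the marked manifolds $X$ and $X'$ are isomorphic.

Taking connected sums gives an isomorphism of marked manifolds $X_A^\flat\cong X_B^\flat$, with the same correspondence of components. In particular, corresponding components have the same number of loose arcs. By Lemma 14, the number of summands of kind (a) in a component is
$$\#\{\text{loose arcs}\}+2\,\#\{\text{loose circles}\}.$$
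Corresponding components therefore have the same number of loose circles. Restoring the loose summands gives an isomorphism of marked exteriors $X_A\cong X_B$, and hence $A\cong B$. □

## 5. Positivity

In this section we construct a complexity function for each class in Theorem 1.

**5.1. Framed oriented tangles.** Up to diffeomorphism relative to $\mathbb T$ there are countably many blocks. List them as $Y_1,Y_2,\dots$, and for a link $L$ define
$$C(L)=\big(n(L),\ c(E_{Y_1}(L)),\ c(E_{Y_2}(L)),\ \dots\big).\tag{3}$$
We order these sequences lexicographically.

**Theorem 16.** *The function $C$ is a complexity function for framed oriented tangles in compact oriented 3-manifolds.*

*Proof.* Let $A$ and $B$ be nonisomorphic, with the same boundary. If the inequality of Lemma 7 is strict, then (1) holds. Otherwise the first terms of $C(A\bar B)$, $C(A\bar A)$ and $C(B\bar B)$ agree, and $A$ and $B$ have the same matching $\pi$.

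By Proposition 12, there is a least $i$ such that $E_{Y_i}(A)$ and $E_{Y_i}(B)$ are not isomorphic relative to $\Sigma_\pi$. For $j<i$, formula (2) shows that
$$E_{Y_j}(A\bar B)\cong E_{Y_j}(A\bar A)\cong E_{Y_j}(B\bar B).$$
So the three sequences agree before the term belonging to $Y_i$. At that term, formula (2) and Theorem 6 give
$$c(E_{Y_i}(A\bar B))<\max\{c(E_{Y_i}(A\bar A)),\ c(E_{Y_i}(B\bar B))\}.$$
This proves (1). □

**5.2. Forgetting the framing.** For an unframed oriented link $L\subset S^3$, let $C_0(L)$ be the value of $C$ on $L$ with the zero framing on every component.

Let $A$ and $B$ be unframed oriented tangles in the 3-ball with the same boundary, not isotopic relative to the boundary. Every diffeomorphism of the 3-ball fixing the boundary is isotopic to the identity relative to the boundary [4]. So $A$ and $B$ are nonisomorphic, whatever framings we give them.

Give all their circles the zero framing. Then frame the arcs so that every component of $A\bar B$ has framing zero. This can be done by adding twists to one arc of each component that meets $S$.

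With these choices, $A\bar A$ is also zero-framed. Indeed, a component disjoint from $S$ is a zero-framed circle or its mirror image. A component meeting $S$ is preserved, together with its framing, by the reflection in $S$. Its self-linking number therefore equals its own negative. The same holds for $B\bar B$.

Theorem 16 now gives (1) for $C_0$.

**5.3. Forgetting the orientation.** Let $C'$ be either $C$ or $C_0$. For an unoriented link $L$, let $C''(L)$ be the maximum of $C'$ over the finitely many orientations of $L$.

Given nonisomorphic unoriented tangles $A$ and $B$, choose an orientation of $A\bar B$ attaining this maximum. It determines oriented tangles $A_+$ and $B_+$ with the same signed boundary, and these are again nonisomorphic. Hence
$$C''(A\bar B)=C'(A_+\bar B_+)<\max\{C'(A_+\bar A_+),C'(B_+\bar B_+)\}\le\max\{C''(A\bar A),C''(B\bar B)\}.$$

**5.4. Proof of Theorem 1 and Corollary 2.** We have constructed a complexity function for each class, so Theorem 1 follows from Lemma 5.

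Under the hypothesis of Corollary 2, the link $B\bar A$ is the mirror image of $A\bar B\cong A\bar A$, and $A\bar A$ is its own mirror image. So all four links are isotopic, and $\langle A-B,A-B\rangle=0$. Theorem 1 gives $A=B$. □

**Remark 17.** Section 5.2 uses a preferred framing on each circle of $A$ which does not depend on how $A$ is closed up. Such a framing need not exist in a general 3-manifold. This is why part (i) of Theorem 1 is stated for framed tangles, which are the ones evaluated by Reshetikhin–Turaev theories.

## 6. Surfaces in the 4-ball

In this section we consider smooth oriented surfaces properly embedded in $B^4$ with a fixed boundary link, up to smooth isotopy relative to the boundary. The pairing takes values in linear combinations of isotopy classes of closed oriented surfaces in $S^4$. The *group* of a surface is the fundamental group of its complement. A closed connected surface is *unknotted* if it bounds a handlebody, and there is one such surface of each genus.

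We use three known results. All 1-handles are attached compatibly with the orientation.

- There is a knot $K\subset S^3$ bounding two discs $D,D'\subset B^4$, both with group $\mathbb Z$, which are not smoothly isotopic relative to the boundary (Hayden [8]; see also Hayden–Sundberg [9]).
- Every closed connected oriented surface in $S^4$ can be made unknotted by surgery along finitely many 1-handles (Hosokawa–Kawauchi [10]).
- The 1-handles on a closed connected oriented surface are classified by double cosets of the peripheral subgroup in its group, and equivalent handles give isotopic surfaces. The group after surgery is a quotient of the original group (Boyle [2]).

The following consequence is well known; compare [1].

**Lemma 18.** *Let $F\subset S^4$ be a closed connected oriented surface with group $\mathbb Z$. For all sufficiently large $k$, surgery on $F$ along any $k$ disjoint 1-handles gives an unknotted surface.*

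*Proof.* The group is generated by a meridian, so there is a single double coset. The result of one surgery is therefore independent of the handle, and it again has group $\mathbb Z$. By induction, the result of $k$ surgeries depends only on $k$. It is unknotted for some $k$, and adding trivial handles keeps it unknotted. □

Let $W_k\subset S^3\times[0,1]$ be the cobordism from $K$ to the split union of $K$ and a $k$-component unlink, obtained by pinching off $k$ small circles with $k$ bands. Put
$$A=D\cup W_k,\qquad B=D'\cup W_k.$$

**Lemma 19.** *The surfaces $A$ and $B$ are not smoothly isotopic relative to the boundary.*

*Proof.* Cap off the $k$ small circles by discs in a further collar. Each disc cancels a band, so $A$ and $B$ become $D$ and $D'$. An isotopy from $A$ to $B$ would therefore give one from $D$ to $D'$. □

*Proof of Theorem 3.* Consider the four 2-spheres $D\bar D$, $D\bar D'$, $D'\bar D$ and $D'\bar D'$. The groups of $D$ and $D'$ are both generated by a meridian of $K$. By van Kampen's theorem, each sphere has group $\mathbb Z$.

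A band of $W_k$, followed by its mirror image in $\bar W_k$, has the effect of surgery along a 1-handle. So $A\bar A$, $A\bar B$, $B\bar A$ and $B\bar B$ are obtained from these spheres by surgery along $k$ disjoint 1-handles. For large $k$, Lemma 18 shows that all four are unknotted of genus $k$. Hence $\langle A-B,A-B\rangle=0$, while $A-B\neq0$ by Lemma 19. □

**Remark 20.** Let $\mathcal F$ be a functor from smooth oriented link cobordisms to Hilbert spaces which takes reflection of cobordisms to adjunction. Theorem 3 gives $\mathcal F(A)=\mathcal F(B)$, and capping off gives $\mathcal F(D)=\mathcal F(D')$. So no such functor detects this pair of discs.

## Appendix A. Decompositions of 3-manifolds

We use the prime and torus decompositions relative to the boundary. Proofs are in [7, Chapter 1]. The modifications of spheres and tori made there take place in the interior, which gives the relative statements. We also use the standard fact that gluing irreducible manifolds along incompressible subsurfaces of their boundaries gives an irreducible manifold in which those surfaces are incompressible.

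**Theorem 21** (Kneser–Milnor)**.** *Every compact connected oriented 3-manifold is a connected sum of finitely many prime manifolds other than $S^3$. Given an orientation-preserving diffeomorphism between two such sums, the summands can be matched by orientation-preserving diffeomorphisms which agree with the given one on the boundary.*

A manifold is *atoroidal* if every incompressible torus in it is parallel to the boundary.

**Theorem 22** (Jaco–Shalen, Johannson)**.** *Every compact connected orientable irreducible 3-manifold contains a finite family of disjoint incompressible tori cutting it into pieces which are atoroidal or Seifert fibred. A minimal such family is unique up to isotopy relative to the boundary.*

The pieces for a minimal family are the *JSJ pieces*.

**Lemma 23.** *Let $Y$ be a block, and let $Z$ be a connected orientable irreducible 3-manifold with no JSJ piece diffeomorphic to $Y$. Let $E$ be obtained by attaching copies of $\pm Y$ to some incompressible boundary tori of $Z$. Then, up to collars, these copies are exactly the JSJ pieces of $E$ diffeomorphic to $Y$.*

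*Proof.* The attaching tori, together with the JSJ tori of $Z$, cut $E$ into atoroidal and Seifert fibred pieces. Discard tori until the family is minimal, and let $Q$ be one of the resulting pieces.

Suppose that $Q$ contains an attached copy of $Y$. An incompressible torus cuts a Seifert fibred manifold into Seifert fibred pieces, and $Y$ is hyperbolic. So $Q$ is not Seifert fibred, and must be atoroidal. Hence $\partial Y$ is parallel to the boundary of $Q$. Since $Y$ is not a product, $Q$ is that copy together with a collar.

Suppose that $Q$ contains no attached copy. Then it is a union of JSJ pieces of $Z$. By minimality of the family for $Z$ it is a single such piece, and so it is not diffeomorphic to $Y$. □
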